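\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage{algorithm,algorithmic}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cVD}{\textsc{Cluster-VD}}
\newcommand{\VC}{\textsc{Vertex Cover}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Hitting $3$-vertex paths and vertex cover]{Hitting Induced $3$-Vertex Paths is as Approximable as Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cluster vertex deletion problem asks for a cheapest set of vertices meeting every induced $3$-vertex path of a vertex-weighted graph. Fiorini, Joret, and Schaudt gave a $9/4$-approximation algorithm for it, and Aprile, Drescher, Fiorini, and Huynh lowered the ratio to $2$. We obtain the ratio $2-\Omega(1/\sqrt{\log n})$ on $n$-vertex graphs, which matches the best ratio known for vertex cover. More generally, we prove that any $(2-\delta)$-approximation algorithm for unweighted vertex cover, used as a black box on graphs of polynomial size, yields a $(2-\Omega(\delta))$-approximation algorithm for weighted cluster vertex deletion. A reduction in the other direction is well known. Hence the two problems can be approximated by the same margin below $2$, up to a constant factor in the margin and a polynomial change in the instance size.
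\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We consider finite simple graphs, and write $n$ for the number of vertices of the input. An instance of the \emph{cluster vertex deletion problem} (\cVD) is a graph $G$ with costs $c:V(G)\to\Q_{\ge0}$. A \emph{hitting set} is a set of vertices whose removal leaves a disjoint union of complete graphs, that is, a set meeting every induced copy of the $3$-vertex path $P_3$. The goal is to find a hitting set of minimum cost, and this cost is denoted by $\OPT(G,c)$.

Fiorini, Joret, and Schaudt~\cite{FJS20} approximated \cVD{} within $9/4$ and conjectured that $2$ is achievable. Their conjecture was proved by Aprile, Drescher, Fiorini, and Huynh~\cite{ADFH23}. No smaller constant should be expected, because \VC{} reduces to \cVD{} by attaching a leaf to each vertex. However, \VC{} itself can be approximated within $2-\Omega(1/\sqrt{\log n})$, as shown by Karakostas~\cite{Karakostas09}. We show that the same is true of \cVD.

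\begin{theorem}\label{thm:main}
\cVD{} has a randomized polynomial-time approximation algorithm with ratio $2-\Omega(1/\sqrt{\log n})$.
\end{theorem}

The algorithm always returns a hitting set, and the bound on its cost holds with high probability. Improving the order of the term $1/\sqrt{\log n}$ would improve the best known algorithm for \VC. Our main result is that the converse also holds: every gain for \VC{} carries over to \cVD.

\begin{theorem}\label{thm:reduction}
There are an absolute constant $\gamma>0$ and a deterministic polynomial-time algorithm with the following property. Given an $n$-vertex weighted graph $(G,c)$, a rational $\delta\in[1/n,1]$, and an oracle returning $(2-\delta)$-approximate minimum vertex covers in unweighted graphs on $O(n^4)$ vertices, the algorithm finds a hitting set of cost at most $(2-\gamma\delta)\OPT(G,c)$.
\end{theorem}

\begin{corollary}\label{cor:equiv}
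Let $\delta(n)\in(0,1]$ be a nonincreasing, polynomial-time computable function with $\delta(n^2)=\Omega(\delta(n))$, for instance one of order $(\log n)^{-a}$. Then weighted \cVD{} has a $(2-\Omega(\delta(n)))$-approximation algorithm if and only if unweighted \VC{} has one.
\end{corollary}

\paragraph{\bf Previous Work.}
The ratio $3$ for \cVD{} is immediate. You, Wang, and Cao~\cite{YWC17} reached $5/2$ for unit costs, and the ratios $7/3$~\cite{FJS16}, $9/4$~\cite{FJS20} and $2$~\cite{ADFH23} followed for general costs. The last three algorithms use the local ratio technique. The paper~\cite{ADFH23} is the closest to ours, and its ratio is, to our knowledge, the best one previously published. It also shows that a constant number of Sherali--Adams rounds bring the integrality gap arbitrarily close to $2$. More recently, Cao and Li~\cite{CaoLi26} solved \cVD{} exactly on chordal graphs.

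For \VC, the ratio $2-\Omega(\log\log n/\log n)$ is due to Bar-Yehuda and Even~\cite{BE85} and to Monien and Speckenmeyer~\cite{MS85}. Halperin~\cite{Halperin02} improved the constant, and Karakostas~\cite{Karakostas09} obtained his bound from the work of Arora, Rao, and Vazirani~\cite{ARV09}. Constant ratios below $2$ are UGC-hard~\cite{KR08}, and a recent preprint~\cite{OpenAI26} announces that they are NP-hard. We use neither hardness result.

\paragraph{\bf Our approach.}
We round a semidefinite relaxation that gives each vertex $v$ a ``probability'' $z_v$ of being kept. Keeping each $v$ with probability $2z_v-1$ would give the ratio $2$. A greedy procedure does better than this on the vertices with $z_v$ noticeably above $1/2$. The main task is then to keep an $\Omega(\delta)$ fraction of the vertices with $z_v\approx1/2$.

To see the difficulty, suppose that $G$ is triangle-free and that half of its vertices induce a matching. The oracle is useless on $G$, whose stable sets may be far smaller than that. We give it a graph containing many copies of each vertex, where each copy is exposed to only about a $\delta$ fraction of the edges at that vertex. Discarding the few copies exposed to the hidden matching leaves a stable set of nearly half the copies. So the oracle finds a stable set containing an $\Omega(\delta)$ fraction of them. This corresponds to an induced subgraph of $G$ with degeneracy polynomial in $1/\delta$, and a random hyperplane removes its remaining edges at the price of a constant factor.

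In general graphs the hidden clusters can be large. We first form \emph{cells}, in such a way that a cluster meets at most two cells and a cell essentially meets at most one cluster. Cells then play the role that vertices had above. The oracle is used only once per rounding, and every other step loses only a constant factor. This is why the dependence on $\delta$ is linear.

Several ingredients are borrowed. We use Lasserre's hierarchy~\cite{Lasserre01} within the round-or-cut method of Carr, Fleischer, Leung, and Phillips~\cite{CFLP00}. The rule in Lemma~\ref{lem:greedy} is a version for cliques of a greedy rule for stable sets~\cite{STY03}. There we exclude induced $4$-cycles as in~\cite{FJS20,ADFH23}, and choose a cluster inside a maximal clique by submodular minimization as in~\cite{CaoLi26}. Lemma~\ref{lem:lists} is a variant of the vector rounding of~\cite{KMS98,Halperin02}. Turning \cVD{} into a vertex cover problem around one kept vertex is familiar from the branching algorithm of~\cite{BCKP16}.

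\section{Definitions and Preliminaries}\label{sec:prelim}

Let $V:=V(G)$ and $c(A):=\sum_{v\in A}c(v)$. Vertices of cost zero can be put in the solution and deleted, so after scaling we assume that the costs are positive integers. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $N[A]:=\bigcup_{v\in A}N[v]$. The empty set counts as a clique.

A \emph{cluster set} is the complement $S$ of a hitting set. Its \emph{clusters} are the vertex sets of the components of $G[S]$. Subsets of cluster sets are cluster sets. Let $\alpha(W)$ be the maximum size of a stable set in $G[W]$. Then at most $\alpha(W)$ clusters of a cluster set meet $W$.

We work with multilinear polynomials in variables $s_v$, $v\in V$, and reduce products using $s_v^2=s_v$. Let $s_A:=\prod_{v\in A}s_v$, and let $f(S)$ be the value of $f$ at the indicator vector of $S$. A \emph{pseudo-expectation} is a rational linear functional $\pE$ on the polynomials of degree at most $8$ such that $\pE\,1=1$, $\pE\,s_A=0$ whenever $A$ is not a cluster set, and $\pE f^2\ge0$ whenever $\deg f\le4$. Given $\pE$, we put
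\[
z_v:=\pE\,s_v,\qquad z_{uv}:=\pE\,s_us_v,\qquad x_v:=1-z_v,\qquad p_v:=2z_v-1,
\]
and $\cost(\pE):=\sum_v c(v)x_v$. For an edge $e=uv$ we also write $z_e$ and $s_e$.

A \emph{cut} for $\pE$ is a polynomial $\ell$ of degree at most $8$ such that $\ell(S)<\pE\,\ell$ for every cluster set $S$. A cut shows that $\pE$ does not come from a distribution on cluster sets. Our rounding steps are allowed to stop and return a cut.

\begin{lemma}\label{lem:basic}
Every pseudo-expectation has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f$ involves at most four variables and $f(S)\ge0$ for all cluster sets $S$, then $\pE f\ge0$. In particular, $0\le z_v\le1$ and $z_{uv}\ge\max\{0,z_u+z_v-1\}$.
\item If $I\subseteq N(v)$ is stable, then $\sum_{u\in I}z_{uv}\le z_v$.
\item One can compute in polynomial time rational unit vectors $a_v$, $v\in V$, with $\|a_u+a_v\|^2=4(1-z_u-z_v+2z_{uv})$ for all distinct $u,v$.
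\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $W$ index the variables of $f$. For $A\subseteq W$, let $e_A:=s_A\prod_{v\in W\setminus A}(1-s_v)$. As $e_A^2=e_A$, we have $\pE\,e_A\ge0$. Also $\pE\,e_A=0$ unless $A$ is a cluster set. The claim follows from $f=\sum_A f(A)e_A$.

(ii) Let $f:=s_v-\sum_{u\in I}s_us_v$. Each monomial of $f^2-f$ is indexed by an induced $P_3$, so $\pE f=\pE f^2\ge0$.

(iii) The matrix with entries $\pE\,(2s_u-1)(2s_v-1)$ is rational and positive semidefinite, with unit diagonal. Gaussian elimination writes it as $\sum_i\lambda_ib_ib_i^{\top}$ with rational $b_i$ and rational $\lambda_i\ge0$. A positive rational $j/k=jk/k^2$ is a sum of $O(1+\log(jk))$ rational squares, by the binary expansion of $jk$. So the matrix is the Gram matrix of rational vectors $a_v$ of polynomial dimension, and $\|a_u+a_v\|^2=4\,\pE\,(s_u+s_v-1)^2$.
\end{proof}

From now on, $\delta$ is as in Theorem~\ref{thm:reduction}, and
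\[
\kappa:=10^{-6},\qquad \eps:=10^{-14}\delta .
\]
We make no attempt to optimize constants. Three sets of vertices are used throughout:
\[
U:=\{v: p_v>0\},\qquad L:=\{v: x_v\le1/8\},\qquad M:=\{v:|z_v-1/2|\le\eps\}.
\]
By Lemma~\ref{lem:basic}(iii), distinct vertices $u,v\in M$ satisfy
\begin{equation}\label{eq:antipodal}
\|a_u+a_v\|\le\sqrt{8(z_{uv}+\eps)}\le4\sqrt{\max\{z_{uv},\eps\}}\,.
\end{equation}

\section{Tools}\label{sec:tools}

In this section $\pE$ is a fixed pseudo-expectation, and ``we can find'' means in deterministic polynomial time.

\subsection{Vertices Above One Half}

The first lemma keeps the vertices of $U\setminus L$ at a rate exceeding $p_v$ by a constant factor, and loses very little on $L$.

\begin{lemma}\label{lem:greedy}
We can find a cut or a cluster set $S_1$ with
\[
c(S_1)\ge\sum_{v\in L}\Big(p_v-\frac{x_v}{1000}\Big)c(v)+\sum_{v\in U\setminus L}\frac{121}{120}\,p_v\,c(v).
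\]
\end{lemma}

\begin{proof}
For $v\in U$, compute a rational $r_v\in(0,1]$ with $(1-x_v/1000)\,p_v\le r_v^2\le p_v$, and let
\[
\varphi_v:=\frac{r_v^2}{r_v+x_v}\,.
\]
We have $r_v+x_v\le\sqrt{p_v}+(1-p_v)/2=1-(1-\sqrt{p_v})^2/2$. Thus $\varphi_v\ge r_v^2\ge p_v-x_v/1000$. If $v\in U\setminus L$, then $p_v<3/4$ and $x_v<1/2$, whence $r_v+x_v\le111/112$ and
$\varphi_v\ge\frac{1999}{2000}\cdot\frac{112}{111}\,p_v\ge\frac{121}{120}\,p_v$.
It is therefore enough to achieve $c(S_1)\ge\sum_{v\in U}\varphi_vc(v)$.

Start with $W:=U$. While $W\neq\varnothing$, look for a nonempty clique $K\subseteq W$ such that
\begin{equation}\label{eq:goodclique}
c(K)\ge\sum_{v\in N[K]\cap W}\varphi_vc(v),
\end{equation}
add $K$ to $S_1$, and remove $N[K]$ from $W$. If this succeeds until $W$ is empty, then $S_1$ is as required.

The search takes polynomial time. A cluster set contains at most two vertices of an induced $4$-cycle, so $G[U]$ has no induced $4$-cycle by Lemma~\ref{lem:basic}(i). Such graphs have $O(n^2)$ maximal cliques~\cite{Farber89}, and these can be listed in polynomial time~\cite{TIAS77}. The right side of~\eqref{eq:goodclique} minus the left side is a submodular function of $K$. For each maximal clique $Q$ of $G[W]$ and each $u\in Q$, we minimize it subject to $u\in K\subseteq Q$, see~\cite{GLS88}.

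Suppose that $W\ne\varnothing$ and no nonempty clique satisfies~\eqref{eq:goodclique}. We claim that
\[
\ell:=\sum_{v\in W}c(v)\Big(r_vs_v-\varphi_v\Big(s_v+\frac{z_v}{r_v}(1-s_v)\Big)\Big)
\]
is a cut. The choice of $\varphi_v$ gives $\pE\,\ell=\sum_{v\in W}c(v)z_v\big(r_v-\varphi_v(1+x_v/r_v)\big)=0$. It remains to prove that $\ell(S)<0$ for each cluster set $S$. We may assume that $S\subseteq W$, and that $S\neq\varnothing$ because $\ell(\varnothing)<0$.

For $t\in(0,1]$, let $S^t:=\{u\in S:r_u\ge t\}$, and let $n_v(t)$ be the number of clusters of $S^t$ meeting $N[v]$. Every cluster of $S^t$ violates~\eqref{eq:goodclique}. Summing over these clusters and integrating over $t$, we get
\begin{equation}\label{eq:integrated}
\sum_{v\in S}r_vc(v)<\sum_{v\in W}\varphi_vc(v)\int_0^1n_v(t)\,dt .
\end{equation}
If $v\in S$, then $n_v(t)\le1$, so the integral is at most $1$. If $v\notin S$, consider each cluster $K$ of $S$ that meets $N(v)$, and choose $u\in K\cap N(v)$ with $r_u$ maximum. The chosen vertices form a stable set $I\subseteq N(v)$, and the integral equals $\sum_{u\in I}r_u$. Since
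\[
r_ur_v\le\frac{p_u+p_v}{2}=z_u+z_v-1\le z_{uv},
\]
Lemma~\ref{lem:basic}(ii) gives $\sum_{u\in I}r_u\le z_v/r_v$. Substituting these two bounds in~\eqref{eq:integrated} yields $\ell(S)<0$.
\end{proof}

\subsection{Separating Opposite Vectors}

The next lemma will be used twice to get rid of edges.

\begin{lemma}\label{lem:lists}
Let $W\subseteq V$. Suppose that each $u\in W$ is given a list $T_u$ of rational vectors with
\[
\sum_{b\in T_u}\|a_u-b\|^8\le10^{-6}.
\]
We can find $W'\subseteq W$ with $c(W')\ge c(W)/16$ such that there are no $u,v\in W'$ and $b\in T_u$ with $-b\in T_v$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a random vector with $8$-wise independent uniform entries in $\{-1,1\}$, drawn from a sample space of polynomial size~\cite{ABI86}. By doubling the space, we may assume that $\sigma$ and $-\sigma$ have the same distribution. Let $W'$ consist of the vertices $u\in W$ such that $\langle\sigma,b\rangle>0$ for all $b\in T_u$. Clearly $W'$ has the last property in the statement.

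For every vector $b$, the second, fourth and eighth moments of $\langle\sigma,b\rangle$ are the same as for independent signs. So they are respectively equal to $\|b\|^2$, at most $3\|b\|^4$, and at most $105\|b\|^8$. The Paley--Zygmund inequality gives $\Pr[\langle\sigma,a_u\rangle^2>1/4]\ge3/16$, hence $\Pr[\langle\sigma,a_u\rangle>1/2]\ge3/32$. Markov's inequality gives $\Pr[\langle\sigma,a_u-b\rangle\ge1/2]\le2^8\cdot105\,\|a_u-b\|^8$. Therefore
\[
\Pr[u\in W']\ge\frac3{32}-2^8\cdot105\cdot10^{-6}>\frac1{16}\,.
\]
We try every $\sigma$ in the sample space and keep the best outcome.
\end{proof}

\subsection{Cells}

We now turn to the set $M$. An edge $e$ of $G[M]$ is \emph{strong} if $z_e\ge1/7$, and \emph{weak} otherwise.

\begin{lemma}\label{lem:structure}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No triangle consists of three weak edges.
\item $L$ is a cluster set, and for each $u\in M$ the set $N(u)\cap L$ is either empty or a cluster of $L$.
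\item For a cluster $\Lambda$ of $L$, let $M_\Lambda:=\{u\in M:N(u)\cap L=\Lambda\}$. Then $\alpha(M_\Lambda)\le2$, and no strong edge has exactly one end in $M_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:basic}(i) repeatedly. For distinct $u,v,w\in M$, the inequality $s_u+s_v+s_w-s_us_v-s_us_w-s_vs_w\le1$ gives $z_{uv}+z_{uw}+z_{vw}\ge1/2-3\eps>3/7$. This proves~(i).

The values $x_v$ sum to at least $1$ on each induced $P_3$. So no induced $P_3$ has two vertices in $L$ and its third vertex in $L\cup M$, which proves~(ii).

Let $v\in\Lambda$. Each $u\in M_\Lambda$ has $z_{uv}\ge1/2-\eps-1/8>1/3$, so $\alpha(M_\Lambda)\le2$ by Lemma~\ref{lem:basic}(ii). If $uu'$ is an edge with $u\in M_\Lambda$ and $u'\in M\setminus M_\Lambda$, then $vuu'$ is an induced $P_3$. Thus $z_{uu'}\le x_v\le1/8$.
\end{proof}

Let $\calC$ be a family of disjoint nonempty subsets of $M$, called \emph{cells}. Write $V(\calC)$ for their union and $c(\calC):=c(V(\calC))$. A \emph{cross edge} is an edge of $G$ joining two different cells. We call $\calC$ a \emph{cell system} if
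\begin{enumerate}[label=(C\arabic*)]
\item $\alpha(C)\le3$ for each cell $C$;
\item for each cluster $\Lambda$ of $L$, at most one cell meets $M_\Lambda$, and such a cell is contained in $M_\Lambda$;
\item $z_e<\kappa$ for each cross edge $e$.
\end{enumerate}
To \emph{shrink} $\calC$ is to replace each cell by a subset of itself and discard the empty sets. This preserves (C1)--(C3). By (C3) and Lemma~\ref{lem:structure}(i),
\begin{equation}\label{eq:twocells}
\text{every clique of $G$ meets at most two cells.}
\end{equation}

\begin{lemma}\label{lem:cells}
We can find a cut or a cell system $\calC$ with $c(\calC)\ge\kappa\,c(M)/7$.
\end{lemma}

\begin{proof}
Start with $W:=M$ and repeat the following step until $W$ is empty. For $v\in W$, let $F(v)$ consist of $v$ and the vertices of $W$ joined to $v$ by a strong edge. Create a cell $C$ equal to a set $F(v)$ of maximum cost. By Lemma~\ref{lem:structure}(iii), if $C$ meets some $M_\Lambda$ then $C\subseteq M_\Lambda$. In that case let $Z':=W\cap M_\Lambda$, and otherwise let $Z':=\varnothing$. Let $Z$ be the set of vertices of $W\setminus C$ joined to $C$ by an edge $e$ with $z_e\ge\kappa$. Remove $C\cup Z\cup Z'$ from $W$.

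Properties (C2) and (C3) hold by construction. Property (C1) follows from Lemma~\ref{lem:basic}(ii), since $4/7>1/2+\eps$.

We now bound the cost removed in one step. Let $A\subseteq W$, and let $J$ be an inclusionwise maximal subset of $A$ spanning no strong edge. The sets $F(j)$, $j\in J$, cover $A$, so $c(A)\le|J|\,c(C)$. Moreover, $G[J]$ is triangle-free by Lemma~\ref{lem:structure}(i).

For $A=Z'$ we also have $\alpha(J)\le2$, so $|J|\le5$ by Ramsey's theorem. For $A=Z$, choose for each $j\in J$ an edge $e_j$ from $j$ to $C$ with $z_{e_j}\ge\kappa$. A cluster set has at most three clusters meeting $C$, and each of them contains at most two vertices of $J$. Hence $\sum_{j\in J}s_{e_j}$ is at most $6$ on all cluster sets. If $|J|>6/\kappa$, this polynomial is a cut. Otherwise $c(C\cup Z\cup Z')\le(1+6/\kappa+5)\,c(C)\le7c(C)/\kappa$, and summing over the steps completes the proof.
\end{proof}

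Next we lower the bound in (C3) from $\kappa$ to $\eps$, while losing only a constant factor.

\begin{lemma}\label{lem:light}
Given a cell system $\calC$, we can find a cut, or shrink $\calC$ to a cell system $\calC'$ with $c(\calC')\ge c(\calC)/16$ in which $z_e<\eps$ for every cross edge $e$.
\end{lemma}

\begin{proof}
Call a cross edge $e$ \emph{heavy} if $z_e\ge\eps$. We build lists for Lemma~\ref{lem:lists}, starting with empty ones. For each unordered pair of cells, name them $C$ and $C'$ arbitrarily, set $R:=C$, and repeat the following while some heavy edge joins $R$ to $C'$.
\begin{itemize}
\item \emph{Select} an edge $e=uu'$ with $u\in R$, $u'\in C'$ and $z_e$ maximum. Put $\rho:=4\sqrt{z_e}$. By~\eqref{eq:antipodal}, $\|a_v+a_{v'}\|\le\rho$ for every edge $vv'$ between $R$ and $C'$.
\item Let $B:=\{v\in R:\|a_v-a_u\|\le2\rho\}$. Add $a_u$ to the list of each vertex of $B$, and add $-a_u$ to the list of each vertex of $C'$ with a neighbor in $B$.
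\item Remove $B$ from $R$.
\end{itemize}
The loop terminates because $u\in B$. Every heavy edge between $C$ and $C'$ has its end in $C$ removed from $R$ at some point, and its two ends then receive opposite vectors. By the triangle inequality, a vector added to $T_v$ on account of $e$ is at distance at most $3\rho=12\sqrt{z_e}$ from $a_v$.

For a cell $D$, let $E_D$ be the set of selected edges with an end in $D$. We claim that no clique contains two edges of $E_D$. For edges selected for different pairs of cells, this follows from~\eqref{eq:twocells}. Otherwise, let $e=uu'$ be selected before $f=vv'$ for the same pair $C,C'$, with $u,v\in C$. When $e$ was selected we had $v\in R\setminus B$. If $v$ were adjacent to $u'$, then
$\|a_v-a_u\|\le\|a_v+a_{u'}\|+\|a_u+a_{u'}\|\le2\rho$,
contrary to $v\notin B$. This proves the claim.

By the claim and (C1), the polynomial $\sum_{e\in E_D}s_e$ is at most $3$ on all cluster sets. So either it is a cut, or $\sum_{e\in E_D}z_e\le3$. If no cell gives a cut, then for every cell $D$ and every $v\in D$,
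\[
\sum_{b\in T_v}\|a_v-b\|^8\le12^8\sum_{e\in E_D}z_e^4\le3\cdot12^8\kappa^3<10^{-6}.
\]
Apply Lemma~\ref{lem:lists} to $V(\calC)$ and intersect the cells with the resulting set. No heavy edge survives.
\end{proof}

The last lemma of this subsection says that, as far as $\pE$ can tell, a cell rarely meets two clusters.

\begin{lemma}\label{lem:onecluster}
Given a cell system $\calC$, we can shrink it to a cell system $\calC'$ with $c(\calC')\ge c(\calC)/512$, and find for each $C\in\calC'$ a polynomial $\pi_C$ of degree at most $1$, such that $\pE\,\pi_C\le4\eps$ and, for every cluster set $S$,
\[
\pi_C(S)\ge\begin{cases}0&\text{if $S\cap C$ is a clique,}\\1&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We treat each cell $C$ separately. While some $v\in C$ has $c(C\setminus N[v])>c(C)/16$, replace $C$ by $C\setminus N[v]$. Each replacement decreases $\alpha(C)$ and leaves $C$ nonempty, so there are at most two of them. We lose a factor of at most $256$.

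Now let $S$ be a cluster set such that $S\cap C$ contains two nonadjacent vertices $u,v$. No vertex of $S$ is in both $N[u]$ and $N[v]$, so
\begin{equation}\label{eq:small}
c(S\cap C)\le c(C\setminus N[u])+c(C\setminus N[v])\le c(C)/8 .
\end{equation}

We run the local ratio algorithm for \VC~\cite{BE85} on the complement of $G[C]$. That is, start with the function $g:=0$ on $C$. For each pair of nonadjacent vertices $u,v\in C$ in turn, increase $g(u)$ and $g(v)$ by the largest common amount that keeps $g\le c$. In the end, $Q:=\{v\in C:g(v)<c(v)\}$ is a clique. Also, every clique $K\subseteq C$ has $g(K)\le g(C)/2$, since it contains at most one vertex of each pair.

If $c(Q)\ge c(C)/2$, replace $C$ by $Q$ and use the zero polynomial. Otherwise $g(C)>c(C)/2$. We then keep $C$ and let
\[
\pi_C:=2-\frac{4}{g(C)}\sum_{v\in C}g(v)s_v .
\]
As $C\subseteq M$, we have $\pE\,\pi_C\le2-4(1/2-\eps)=4\eps$. If $S\cap C$ is a clique, then $\pi_C(S)\ge0$. If not, \eqref{eq:small} gives $g(S\cap C)\le c(C)/8\le g(C)/4$, so $\pi_C(S)\ge1$.
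\end{proof}

\subsection{Calling the Oracle}

This is the only place where the oracle of Theorem~\ref{thm:reduction} is used.

\begin{lemma}\label{lem:oracle}
Let $\calC$ be a cell system in which $z_e<\eps$ for every cross edge $e$, given with polynomials $\pi_C$ as in Lemma~\ref{lem:onecluster}. With one oracle call, we can find a cut or a set $Y\subseteq V(\calC)$ such that $L\cup Y$ is a cluster set and $c(Y)\ge\delta\,c(\calC)/160$.
\end{lemma}

\begin{proof}
Let $W:=V(\calC)$ and $w:=c(W)$. We may assume that $w>0$. Write $C(u)$ for the cell containing $u$. By~\eqref{eq:antipodal}, every cross edge $uu'$ satisfies $\|a_u+a_{u'}\|\le4\sqrt\eps$.

\medskip\noindent\emph{Step 1. Groups.}
For each cell $C$, start with $R:=C$. While some $u'\in W\setminus C$ has $c(N(u')\cap R)>\eps\,c(C)$, call $B:=N(u')\cap R$ a \emph{group} with \emph{center} $b_B:=-a_{u'}$, and remove $B$ from $R$. The vertices left in $R$ are \emph{loose}. The following properties are immediate.
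\begin{enumerate}[label=(G\arabic*)]
\item Each cell contains at most $1/\eps$ groups.
\item $\|a_u-b_B\|\le4\sqrt\eps$ for every group $B$ and every $u\in B$.
\item For each cell $C$ and each $u'\in W\setminus C$, the loose vertices of $C$ adjacent to $u'$ have total cost at most $\eps\,c(C)$.
\end{enumerate}

\medskip\noindent\emph{Step 2. The graph given to the oracle.}
Choose a prime $q\ge\max\{n,1/\eps\}$ with $q=O(n)$, which is possible because $\delta\ge1/n$. Give the cells distinct labels $\iota(C)\in\Z_q$, and let $H:=\Z_q^2$. Say that $h=(h_1,h_2)\in H$ \emph{marks} $C$ if $h_1\iota(C)+h_2\in\{0,\dots,\lceil\eps q\rceil-1\}$. A uniformly random $h$ marks the cells pairwise independently, each with the same probability $\eta\in[\eps,2\eps]$.

Let $\mu:=\eps w/n$ and $m_u:=\lfloor c(u)/\mu\rfloor$ for $u\in W$. Then, for every $A\subseteq W$,
\begin{equation}\label{eq:mult}
c(A)-\eps w\le\mu\sum_{u\in A}m_u\le c(A).
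\end{equation}
The graph $\Gamma$ has a vertex $(u,h,i)$ for each $u\in W$, $h\in H$ and $1\le i\le m_u$. Two vertices $(u,h,i)$ and $(u',h',i')$ are adjacent if $u\ne u'$ and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $u$ and $u'$ lie in the same cell and are nonadjacent in $G$;
\item $uu'$ is a cross edge with a loose end;
\item $uu'$ is a cross edge with no loose end, $h$ marks $C(u')$, and $h'$ marks $C(u)$.
\end{enumerate}
The number of vertices of $\Gamma$ is $\nu\le q^2n/\eps=O(n^4)$. For the analysis, give each of them the \emph{value} $\mu/q^2$. By~\eqref{eq:mult}, the total value lies between $(1-\eps)w$ and $w$. We call the oracle on $\Gamma$, and let $I$ be the complement of the vertex cover it returns.

\medskip\noindent\emph{Step 3. If $I$ is small, we get a cut.}
Let
\[
\ell:=\sum_{u\in W}c(u)s_u-\sum_{C\in\calC}c(C)\pi_C-4\eps w .
\]
We claim that for each cluster set $S$, the graph $\Gamma$ has a stable set of value at least $\ell(S)$.

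Start from $S\cap W$. First delete $S\cap C$ for every cell $C$ in which this set is not a clique. The cost lost is at most $\sum_Cc(C)\pi_C(S)$. In each other cell $C$, delete the loose vertices that have a neighbor in $(S\cap W)\setminus C$. Such a neighbor $u'$ is in the same cluster as the clique $S\cap C$, so it is adjacent to all of $S\cap C$. By (G3), we lose at most $\eps\,c(C)$ in this cell. Let $S'$ be the set that remains.

By~\eqref{eq:twocells}, the neighbors of a vertex $u\in S'$ in $S'\setminus C(u)$ all lie in a single cell. Take all triples $(u,h,i)$ with $u\in S'$ such that $h$ does not mark that cell, with no condition on $h$ if there are no such neighbors. Adjacencies of type (a) and (b) among these triples are excluded by the two deletions, and those of type (c) by the condition on $h$. So we have a stable set. By~\eqref{eq:mult}, its value is at least
\[
(1-\eta)\,\mu\sum_{u\in S'}m_u\ge c(S')-3\eps w\ge\ell(S),
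\]
which proves the claim.

Next, $\pE\,\ell\ge(1/2-\eps-4\eps-4\eps)w\ge(1/2-\delta/8)w$. Suppose that $\ell$ is not a cut. By the claim, $\Gamma$ then has a stable set of value at least $(1/2-\delta/8)w$, hence of size at least $(1/2-\delta/8)\nu$. The vertex cover returned by the oracle thus has size at most
\[
(2-\delta)(1/2+\delta/8)\,\nu\le(1-\delta/4)\,\nu .
\]
Consequently, if $|I|<\delta\nu/4$, then $\ell$ is a cut and we return it.

\medskip\noindent\emph{Step 4. If $I$ is large, we get $Y$.}
Assume that $|I|\ge\delta\nu/4$. The value of $I$ is then at least $\delta(1-\eps)w/4\ge\delta w/5$. For $u\in W$, let $H_u$ be the set of all $h$ such that $(u,h,i)\in I$ for some $i$. The value of $I$ is at most $\sum_uc(u)|H_u|/q^2$. Hence
\[
W_1:=\{u\in W:|H_u|\ge\delta q^2/10\}\qquad\text{satisfies}\qquad c(W_1)\ge\delta w/10 .
\]
Say that $u\in W_1$ \emph{ignores} a cell $C\ne C(u)$ if no $h\in H_u$ marks $C$. Since $I$ is stable, $W_1$ meets each cell in a clique. For the same reason, if $uu'$ is a cross edge inside $W_1$, then neither end is loose, and $u$ ignores $C(u')$ or $u'$ ignores $C(u)$.

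Suppose that $u$ ignores $k\ge1$ cells. The number of these cells marked by a random $h$ has mean $k\eta$ and variance at most $k\eta$. By Chebyshev's inequality, it is zero with probability at most $1/(k\eta)$. It is zero for every $h\in H_u$, so $k\le10/(\delta\eta)\le\eps^{-2}$.

We now define lists for Lemma~\ref{lem:lists} on $W_1$. Loose vertices get empty lists. If $u$ lies in a group $B$, then $T_u$ contains $b_B$. It also contains $-b_{B'}$ for each group $B'$ that lies in a cell ignored by $u$ and contains a neighbor $u'$ of $u$. For such a group, (G2) gives
\[
\|a_u+b_{B'}\|\le\|a_u+a_{u'}\|+\|b_{B'}-a_{u'}\|\le8\sqrt\eps .
\]
By (G1), $|T_u|\le1+\eps^{-3}\le2\eps^{-3}$. Thus
\[
\sum_{b\in T_u}\|a_u-b\|^8\le2\eps^{-3}\cdot8^8\eps^4<10^{-6}.
\]
Let $Y\subseteq W_1$ be the set given by Lemma~\ref{lem:lists}, so that $c(Y)\ge\delta w/160$.

Consider a cross edge $uu'$ inside $W_1$ where, say, $u$ ignores $C(u')$. If $B'$ is the group of $u'$, then $b_{B'}\in T_{u'}$ and $-b_{B'}\in T_u$. So $Y$ spans no cross edge. Therefore $Y$ is a cluster set, and its clusters are the nonempty sets $Y\cap C$. By (C2) and Lemma~\ref{lem:structure}(ii), each of them either has no neighbor in $L$, or is completely joined to one cluster $\Lambda$ of $L$ and has no other neighbor in $L$. By (C2) again, no $\Lambda$ occurs twice. Hence $L\cup Y$ is a cluster set.
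\end{proof}

\section{Algorithm}\label{sec:algo}

Algorithm~\ref{algo} combines the tools of the previous section into a rounding procedure. If one of its steps produces a cut, it stops and returns that cut.

\begin{algorithm}
\caption{$\textsc{Round-or-Cut}(G,c,\pE)$}\label{algo}
\begin{algorithmic}[1]
\REQUIRE a weighted graph $(G,c)$ and a pseudo-expectation $\pE$
\ENSURE a cut for $\pE$, or a hitting set $X$ of $G$
\STATE $S_1\leftarrow$ the cluster set of Lemma~\ref{lem:greedy}
\STATE $\calC\leftarrow$ the cell system of Lemma~\ref{lem:cells}
\STATE shrink $\calC$ by Lemma~\ref{lem:light}, and then by Lemma~\ref{lem:onecluster}
\STATE $Y\leftarrow$ the set of Lemma~\ref{lem:oracle}
\STATE $S_2\leftarrow L\cup Y$
\STATE $X\leftarrow$ the cheaper of $V\setminus S_1$ and $V\setminus S_2$
\STATE return $X$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
Let $\beta:=10^{-16}$. If Algorithm~\ref{algo} returns a hitting set $X$, then $c(X)\le(2-\beta\delta)\cost(\pE)$.
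\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:cells}--\ref{lem:oracle},
\[
c(S_2)\ge c(L)+\frac{\kappa\delta}{7\cdot16\cdot512\cdot160}\,c(M)\ge c(L)+10^{-13}\delta\,c(M).
\]
Combine this bound, with coefficient $1/400$, and the bound of Lemma~\ref{lem:greedy}, with coefficient $399/400$. We obtain $\max\{c(S_1),c(S_2)\}\ge\sum_v\psi_vc(v)$ for certain numbers $\psi_v\ge0$. We check that $\psi_v\ge p_v+\beta\delta x_v$ for each $v$, using $x_v\le1$ and $\frac{399}{400}\cdot\frac{121}{120}\ge\frac{201}{200}$.

\smallskip\noindent\emph{Case 1: $v\in L$.} Since $1-p_v=2x_v$, we have
$\psi_v=\frac{399}{400}\big(p_v-\frac{x_v}{1000}\big)+\frac1{400}\ge p_v+\frac{x_v}{250}$.

\smallskip\noindent\emph{Case 2: $v\notin L$ and $p_v>2\eps$.} Here
$\psi_v\ge\frac{201}{200}\,p_v\ge p_v+\frac{\eps}{100}=p_v+\beta\delta$.

\smallskip\noindent\emph{Case 3: $|p_v|\le2\eps$, that is, $v\in M$.} Here
$\psi_v\ge\max\{p_v,0\}+10^{-13}\delta/400\ge p_v+\beta\delta$.

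\smallskip\noindent\emph{Case 4: $p_v<-2\eps$.} Here $\psi_v=0\ge p_v+2\eps\ge p_v+\beta\delta$.

\smallskip
It follows that $c(X)\le\sum_v(1-p_v-\beta\delta x_v)\,c(v)=(2-\beta\delta)\cost(\pE)$.
\end{proof}

It remains to supply a good pseudo-expectation. We use the central-cut ellipsoid method in the following form, see~\cite[Section~3.2]{GLS88}. Given a dimension $d$ and a rational $\tau\in(0,1)$, the method proposes rational points one at a time. For each point it receives a rational closed halfspace whose boundary passes through that point. After polynomially many steps, the points of $[0,1]^d$ lying in all these halfspaces form a set of volume less than $\tau$. The number of steps and the encoding lengths of the proposed points are polynomial in $d$ and $\log(1/\tau)$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We may assume that $V$ is not a cluster set, so $\OPT:=\OPT(G,c)\ge1$. Consider points $y$ with one coordinate $y_A$ for each nonempty cluster set $A$ of size at most $8$, and let $d$ be the number of coordinates. Such a point defines a linear functional $\pE_y$ by $\pE_y1=1$, $\pE_ys_A=y_A$ for these sets $A$, and $\pE_ys_A=0$ when $A$ is not a cluster set. Put $\cost(y):=\sum_vc(v)(1-y_{\{v\}})$.

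For a cluster set $S$, let $y^S$ be the point with $y^S_A=1$ if $A\subseteq S$ and $y^S_A=0$ otherwise. Then $\pE_{y^S}f=f(S)$. Let $P\subseteq[0,1]^d$ be the convex hull of the points $y^S$. We have $y^\varnothing=0$, and the $d$ points $y^S$ with $1\le|S|\le8$ form a triangular matrix with unit diagonal. So $P$ has volume at least $1/d!$.

Let $\zeta:=\beta\delta/(4c(V))$, and run the ellipsoid method with $\tau:=\zeta^d/d!$. We answer a proposed point $y$ as follows.
\begin{itemize}
\item If $\pE_y$ is not a pseudo-expectation, Gaussian elimination gives a polynomial $f$ of degree at most $4$ with $\pE_yf^2<0$, and we let $\ell:=-f^2$. Otherwise we run Algorithm~\ref{algo} on $\pE_y$, and let $\ell$ be the cut it returns, if any.
\item If $\ell$ has been defined, then $\ell(S)<\pE_y\ell$ for all cluster sets $S$. We answer with the halfspace $\{y':\pE_{y'}\ell\le\pE_y\ell\}$, which contains $P$.
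\item If instead Algorithm~\ref{algo} returns a hitting set, we record it and answer with the halfspace $\{y':\cost(y')\le\cost(y)\}$.
\end{itemize}
At the end we output the cheapest hitting set among $V$ and the recorded ones. The total running time is polynomial.

Let $S^*$ be the complement of an optimal hitting set. The polytope $(1-\zeta)y^{S^*}+\zeta P$ is contained in $P$ and has volume at least $\tau$. So one of its points $y'$ lies outside one of our halfspaces, necessarily a halfspace of the second kind. The corresponding proposed point $y$ satisfies
\[
\cost(y)<\cost(y')\le\OPT+\zeta\,c(V)\le(1+\beta\delta/4)\OPT .
\]
By Lemma~\ref{lem:round}, the hitting set recorded for $y$ has cost at most
\[
(2-\beta\delta)(1+\beta\delta/4)\OPT\le(2-\beta\delta/2)\OPT .
\]
The theorem follows with $\gamma:=\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Karakostas~\cite{Karakostas09} gives a randomized polynomial-time algorithm for unweighted \VC{} with ratio $2-\Omega(1/\sqrt{\log\nu})$ on $\nu$-vertex graphs. On graphs with $O(n^4)$ vertices, it serves as the oracle of Theorem~\ref{thm:reduction} for a rational $\delta=\Theta(1/\sqrt{\log n})$. We repeat each call and keep the smallest cover, so that with high probability all calls meet this ratio. The condition $\delta\ge1/n$ fails only for bounded $n$, and those instances are solved by exhaustive search.
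\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
The hypotheses imply that $\delta(n)\ge(\log n)^{-O(1)}$ and $\delta(n^5)=\Omega(\delta(n))$. So the ``if'' direction follows from Theorem~\ref{thm:reduction}, as in the previous proof.

For the converse we recall the standard reduction, see~\cite{FJS20}. Given a graph $G_0$ on $n$ vertices, attach a leaf to each vertex to get a graph $G$ on $2n$ vertices, with unit costs. Every vertex cover of $G_0$ is a hitting set of $G$. In a hitting set of $G$, replace each added leaf by its neighbor. The result is a vertex cover of $G_0$ that is no larger, since an uncovered edge $uv$ and the leaf at $u$ would form an induced $P_3$ missed by the hitting set. Finally, $\delta(2n)=\Omega(\delta(n))$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that weighted \cVD{} can be approximated below $2$ by the same margin as unweighted \VC, up to a constant factor and a polynomial change in the instance size. At present this gives the ratio $2-\Omega(1/\sqrt{\log n})$. Determining the best order of the margin is now purely a question about \VC. Since the reduction is deterministic, the only randomness in Theorem~\ref{thm:main} is that of the vertex cover subroutine.

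Our reduction does not preserve the ratio exactly. The constant $\gamma$ that we obtain is tiny, and we do not know whether Theorem~\ref{thm:reduction} holds with $\gamma=1$. The running time is also far larger than that of the combinatorial $2$-approximation algorithm of~\cite{ADFH23}. It would be interesting to find a reduction that avoids semidefinite programming, and to know whether a similar equivalence holds for the feedback vertex set problem in tournaments.

\end{document}
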